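\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\bigskip\par\noindent\textbf{#1}\ }
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Deconvolution of a multivariate density under log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article takes up the problem of estimating a log-concave density on $\RR^d$ from observations contaminated by additive errors whose characteristic function decays like $\|\omega\|^{-\beta}$. In every dimension and for every $\beta\ne 3/2$, we show that the minimax rate in the $L_1$ distance is
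$\max\{n^{-2/(d+4+2\beta)},\,n^{-2/(d+1+4\beta)}\}$,
with no logarithmic factor. Thus log-concavity is worth two derivatives exactly when $\beta<3/2$, a threshold which does not depend on $d$. For Laplace errors the rate is $n^{-2/(d+9)}$. At $\beta=3/2$ we obtain the rate $n^{-2/(d+7)}$ up to a logarithmic factor, and show that some such factor is necessary. The upper bounds remain valid when the characteristic function of the errors is replaced by an independent $\sqrt n$-consistent estimator.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies $Y_1,\ldots,Y_n$ of
\begin{equation}\label{model}
Y=X+\xi ,
\end{equation}
where $X$ has an unknown density $f^0$ on $\RR^d$ and the error $\xi$ is independent of $X$, with distribution $Q$. The observations then follow the location mixture $g^0=\int f^0(\cdot-z)\,dQ(z)$. Recovering $f^0$ is the deconvolution problem, which arises whenever a quantity is measured with error or is perturbed before release. The errors are called ordinary smooth of order $\beta$ if their characteristic function decays like $\|\omega\|^{-\beta}$. The Laplace distribution, with $\beta=2$, is the standard example.

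The classical theory assumes that $f^0$ is smooth. With $\alpha$ derivatives the optimal rate is $n^{-\alpha/(d+2\alpha+2\beta)}$; see \citet{CH88} and \citet{Fan91} for $d=1$, and \citet{LW19} for a general treatment. When there are no errors, log-concavity is a well-established substitute for smoothness. Its Hellinger rates were found by \citet{DW16}, \citet{KS16} and \citet{KDR19}, and the last of these papers gives the $L_1$ rate $n^{-2/(d+4)}$ up to logarithmic factors. In $L_1$, therefore, log-concavity is as good as two derivatives.

\citet{BD14} carried this principle over to a mixture. In their model $d=1$, $f^0$ is symmetric and log-concave, and $Q$ has two atoms, with weights $\pi\neq1/2$ and $1-\pi$. They plug in a $\sqrt n$-consistent estimator of $Q$, fit the mixture under the shape constraint, and control the fit by the entropy of the class of mixed densities. They then return to $f^0$ through the inversion formula of \citet{BMV06}, and arrive at the rate $n^{-2/5}$. The last step costs only a constant, because the characteristic function of their $Q$ has modulus at least $|1-2\pi|$. This is the case $\beta=0$.

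For $\beta>0$, the minimax rate over log-concave densities has, to our knowledge, not been determined in any dimension. \citet{JM09} study a decreasing density observed with one-sided errors, and obtain consistency and pointwise limit theory. \citet{CDH11} impose shape constraints on a deconvolution kernel estimator. The likelihood results of \citet{Scr17} and \citet{XJR26} for Laplace errors concern Wasserstein loss without a shape constraint, while \citet{GZ06} and \citet{BKY21} estimate a convex support rather than a density. The classical theory does not give the answer either. A log-concave density may jump, or fall arbitrarily steeply, along an unknown convex surface. It is thus guaranteed only one derivative in the $L_1$ sense, which leads to the rate $n^{-1/(d+2+2\beta)}$.

Our aim is to settle this question. We construct an estimator which
\begin{itemize}
\item is a log-concave density,
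\item converges at the rate $n^{-2/(d+4+2\beta)}$ if $\beta<3/2$, and at the rate $n^{-2/(d+1+4\beta)}$ if $\beta>3/2$,
\item requires no smoothness of $f^0$ and no data-driven choice of a bandwidth, and
\item uses $Q$ only through a $\sqrt n$-consistent estimator,
\end{itemize}
and we prove that neither rate can be improved.

We take the plug-in step from \citet{BD14} and, like them, use an entropy bound and an inversion formula. Since the inverse of the convolution is now unbounded, we work separately at each dyadic scale $h$, where inversion costs a factor $h^{-\beta}$. The main new ingredient is an entropy bound for the part of a log-concave density which lives at a given scale. The fit is by minimum distance in the manner of \citet{Yat85}, rather than by maximum likelihood.

We note that a change of regime is a familiar feature of inverse problems. For $d=1$, our two exponents agree formally with those of the dense and sparse zones of wavelet theory \citep{Don95} for two derivatives measured in $L_{1/2}$, and the second is the change-point exponent of \citet{Neu97a}. Unlike in the usual sparse zone, no logarithm appears here. For $d\ge2$ the second exponent reflects the convexity of the level sets. The parabolic scaling behind it also underlies the work of \citet{CD02} on edges in planar tomography. Decompositions by level sets and boundary layers were used for entropy bounds by \citet{KS16} and \citet{GW17}.

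Section~\ref{sec:model} states the assumptions and describes the fit at a single scale. Section~\ref{sec:rates} contains the entropy bound and the rates of convergence. In Section~\ref{sec:lower} we show that these rates are optimal, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{The model and estimation via minimum distance}\label{sec:model}

We write $\|\cdot\|$ for the Euclidean norm, $B_r$ for the closed ball of radius $r$ about the origin, and $|A|$ for the Lebesgue measure of $A$. The Fourier transform of a function $T$ is $T^*(\omega)=\int e^{i\langle\omega,x\rangle}T(x)\,dx$, and $Q^*$ is the characteristic function of $Q$. We fix $d\ge1$, $\beta>0$ and $M\ge e(d+1)/|B_1|$, and assume that $f^0$ belongs to
\[
\cF=\big\{f:\ f\text{ is a log-concave density on }\RR^d,\ f(x)\le Me^{-\|x\|}\text{ for all }x\big\}.
\]
Some restriction of this kind is needed, since the errors fix a scale. By Theorem~2 of \citet{KS16}, after a change of units and for suitable $M$, the class $\cF$ contains all log-concave densities whose mean lies in a given bounded set and whose covariance matrix has eigenvalues in a given compact subset of $(0,\infty)$.

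For the upper bounds we make two assumptions.
\begin{itemize}
\item[(N1)] $|Q^*(\omega)|\ge c_0(1+\|\omega\|)^{-\beta}$ for all $\omega$, where $c_0>0$.
\item[(P)] We have an estimator $\check Q_n$ of $Q^*$, independent of $Y_1,\ldots,Y_n$, such that $E|\check Q_n(\omega)-Q^*(\omega)|^2\le C_1/n$ for all $\omega$.
\end{itemize}
If $Q$ is known we take $\check Q_n=Q^*$. The empirical characteristic function of a separate sample of $n$ errors satisfies (P) with $C_1=1$. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $d,\beta,M,c_0,C_1$, and in the lower bound also on $Q$.

As in \citet{Neu97b}, we truncate before inverting. Let $P_n(\omega)=1/\check Q_n(\omega)$ if $|\check Q_n(\omega)|\ge (c_0/2)(1+\|\omega\|)^{-\beta}$, and $P_n(\omega)=0$ otherwise. For a real integrable function $T$ such that $T^*$ decays faster than every power, put
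\[
\psi_T(y)=\operatorname{Re}\frac1{(2\pi)^{d}}\int e^{i\langle\omega,y\rangle}\overline{T^*(\omega)}P_n(\omega)\,d\omega,
\qquad
\|T\|_{(\beta)}^2=\int|T^*(\omega)|^2(1+\|\omega\|)^{2\beta}d\omega .
\]
The following is our inversion formula.

\begin{prop}\label{Inv}
Assume (N1) and (P). There is a random variable $\zeta_n\ge0$, measurable with respect to $\check Q_n$, such that $E\zeta_n^2\le C/n$ and, for all $T$ as above,
\[
\Big|E[\psi_T(Y)\mid\check Q_n]-\int Tf^0\Big|\le\zeta_n\|T\|_{(\beta)},
\qquad
E[\psi_T(Y)^2\mid\check Q_n]\le C\|T\|_{(\beta)}^2 .
\]
\end{prop}

Next we separate the scales. Fix an even $C^\infty$ probability density $\kappa$ supported in $B_1$, and let $\kappa_h=h^{-d}\kappa(\cdot/h)$. For $h\in\cH=\{1,1/2,1/4,\ldots\}$ define
\[
W_1=\kappa_1,\qquad W_h=\kappa_h-\kappa_{2h}\quad(h\le1/2).
\]
Then $W_h$ is even and supported in $B_{2h}$, $\|W_h\|_1\le2$, and $f=\sum_{h\in\cH}W_h\star f$ in $L_1$ for every density $f$. Since $\kappa^*$ decays rapidly,
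\begin{equation}\label{Wnorm}
\|W_h\star t\|_{(\beta)}\le Ch^{-\beta}\|t\|_2,\qquad \|W_h\|_{(\beta)}\le Ch^{-\beta-d/2}.
\end{equation}

To estimate $W_h\star f^0$, let $\cN$ be a finite set of integrable functions, each vanishing outside a set of measure at most $V$. Let $N\ge\max(\log\#\cN,\log n)$, and suppose that $m=\lceil32N\rceil\le n$. Form $m$ disjoint blocks of $\lfloor n/m\rfloor$ observations. For each function $t=\operatorname{sign}(w-w')$ with $w,w'\in\cN$, where $\operatorname{sign}(0)=0$, let $\widehat\mu(t)$ be a median of the $m$ block averages of $\psi_{W_h\star t}(Y_i)$. This is the usual median-of-means estimator; see e.g.\ \citet{DLLO16}. Finally, let
\begin{equation}\label{fit}
\widehat w_h\in\mathop{\rm argmin}_{w\in\cN}\ \max_t\Big|\int tw-\widehat\mu(t)\Big| .
\end{equation}

\begin{prop}\label{Oracle}
Assume (N1) and (P). With probability at least $1-n^{-2}$,
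\[
\|\widehat w_h-W_h\star f^0\|_1\le3\min_{w\in\cN}\|w-W_h\star f^0\|_1+Ch^{-\beta}\sqrt V\Big(\sqrt{N/n}+\zeta_n\Big).
\]
\end{prop}

\section{Rates of convergence}\label{sec:rates}

In view of Proposition~\ref{Oracle}, we need approximating sets which have few elements, and whose elements have small supports. Let $\theta=\min(\beta,1)/2$, and put
\[
V(s)=\min(s,s^\theta),\qquad \nu(h,s)=h^{-d}\min\big(s^{(d+1)/2},s^{d/2}\big).
\]

\begin{prop}\label{Entropy}
For every $h\in\cH$ and $s\ge h$ there is a finite set $\cN(h,s)$ of integrable functions with the following properties.
\begin{itemize}
\item[(i)] For every $f\in\cF$ there is $w\in\cN(h,s)$ with $\|W_h\star f-w\|_1\le Ch^2/s$.
\item[(ii)] Each $w\in\cN(h,s)$ vanishes outside a set of measure at most $CV(s)$.
\item[(iii)] $\log\#\cN(h,s)\le C\nu(h,s)+C\,1_{\{d=1\}}(s/h)^{1/2}\log(e/h)$.
\end{itemize}
Furthermore, $\|W_h\star f\|_1\le Ch$ for all $f\in\cF$ and $h\in\cH$.
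\end{prop}

For $s<1$, the number $s$ is the thickness of a shell around the boundary of a level set of $f$. Away from such shells, $f$ is smooth enough for $W_h$ to remove it. Each shell is a union of about $s^{-(d-1)/2}$ convex pieces, on each of which $f$ is still log-concave. The resulting bound is smaller by a factor $s^{1/2}$ than the entropy $\epsilon^{-d/2}$ of $\cF$ itself at $\epsilon=h^2/s$. Without this gain, our argument would give the optimal rate only for $\beta<1$.

We can now define the estimator. Let
\[
h_0=n^{-1/(d+4+2\beta)},\qquad h_1=n^{-2/(d+1+4\beta)}\le h_0 .
\]
We balance the two terms in Proposition~\ref{Oracle} by letting $s=s(h)$ solve
\begin{equation}\label{balance}
h^{-\beta}\sqrt{V(s)\nu(h,s)/n}=h^2/s .
\end{equation}
Explicitly, $s(h)=(h/h_0)^{\lambda}$ for $h\le h_0$ and $s(h)=(h/h_0)^{\lambda'}$ for $h>h_0$, where
\[
\lambda=\frac{2(d+4+2\beta)}{d+7}>1,\qquad \lambda'=\frac{2(d+4+2\beta)}{d+4+2\theta}>2 .
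\]
One checks that $s(h_1)=h_1$, so that $s(h)\ge h$ for $h\ge h_1$. For each $h\in\cH$ with $h\ge h_1$, we compute \eqref{fit} with $\cN=\cN(h,s(h))$ and $N=\max(\log\#\cN,\log n)$.

One case needs a modification. If $d=1$ and $\beta>3/2$, the last term in (iii) would cost a logarithmic factor. We avoid it by first locating the two ends of the distribution. Lemma~\ref{Ends} constructs estimators $\widehat a$ and $\widehat b$ of these ends from the first half of the sample. In this case only, and for $h_1\le h\le h_0$, we replace \eqref{fit} by
\begin{equation}\label{fit1}
\widehat w_h=1_{E_h}\widehat D_h,\qquad E_h=\big\{x:\min(|x-\widehat a|,|x-\widehat b|)\le6s(h)\big\},
\end{equation}
where $\widehat D_h(x)$ is the average of $\psi_{W_h(x-\cdot)}(Y_i)$ over the second half of the sample.

In all cases, put $\widetilde f_n=\sum_{h\in\cH,\,h\ge h_1}\widehat w_h$. Fix a sequence which is $L_1$-dense in $\cF$, and let $\widehat f_n$ be its first element whose $L_1$ distance to $\widetilde f_n$ is within $1/n$ of the infimum. The construction is well defined for large $n$; for the remaining $n$ we take any element of $\cF$.

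\begin{theorem}\label{Rates}
Assume (N1) and (P). Then, for all $n\ge2$,
\[
\sup_{f^0\in\cF}E\|\widehat f_n-f^0\|_1\le C
\begin{cases}
n^{-2/(d+4+2\beta)}, & \text{if }\beta<3/2,\\
n^{-2/(d+7)}\log n, & \text{if }\beta=3/2,\\
n^{-2/(d+1+4\beta)}, & \text{if }\beta>3/2.
\end{cases}
\]
\end{theorem}

\section{Optimality of the rates}\label{sec:lower}

As usual in deconvolution, a lower bound requires the reverse of (N1) and some regularity in the tails of the errors. Let $p=\lceil\beta\rceil$.
\begin{itemize}
\item[(N2)] $|Q^*(\omega)|\le C_0(1+\|\omega\|)^{-\beta}$ for all $\omega$, and $Q$ has a density $q$ which is bounded away from zero on bounded sets. Outside some ball $B_{r_0}$, $q$ is $p$ times continuously differentiable, and its partial derivatives up to order $p$ are bounded in absolute value by $C_0q$.
\end{itemize}

\begin{theorem}\label{Lower}
Let $Q$ be known and satisfy (N2). Let $R_n=\inf_{\bar f_n}\sup_{f^0\in\cF}E\|\bar f_n-f^0\|_1$, where the infimum is over all estimators. Then, for all large $n$,
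\[
R_n\ge c\max\big\{n^{-2/(d+4+2\beta)},\,n^{-2/(d+1+4\beta)}\big\}.
\]
If $\beta=3/2$, then also $R_n\ge c\,n^{-2/(d+7)}(\log n)^{4/(d+7)}$.
\end{theorem}

Combining the two theorems gives the minimax rate.

\begin{corollary}
If $Q$ satisfies (N1) and (N2) with $\beta\ne3/2$, then
\[
R_n\asymp\max\big\{n^{-2/(d+4+2\beta)},\,n^{-2/(d+1+4\beta)}\big\}.
\]
\end{corollary}

Both conditions hold, for every $d$ and $\beta$, for the generalized Laplace distribution $Q^*(\omega)=(1+\|\omega\|^2)^{-\beta/2}$. Its density is proportional to $r^aK_a(r)$, where $r=\|z\|$, $a=(\beta-d)/2$ and $K_a$ is the modified Bessel function. Condition (N2) follows from $(r^aK_a(r))'=-r^aK_{a-1}(r)$ and from $K_a(r)\asymp r^{-1/2}e^{-r}$ for $r\ge1$, both valid for all real $a$.

For instance, with Laplace errors on the real line the minimax rate is $n^{-1/5}$. This is faster than the rate $n^{-1/7}$ given by one derivative, and slower than the rate $n^{-2/9}$ given by two.

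\section{Conclusions}\label{sec:concl}

Under ordinary smooth errors, log-concavity can take the place of two derivatives as long as $\beta<3/2$. Beyond this value, the hardest part of the density to recover is a thin layer in which it falls steeply to zero, and this layer determines the rate.

Several questions remain. At $\beta=3/2$ our bounds differ in the power of the logarithm, which lies between $4/(d+7)$ and $1$. Supersmooth errors, such as Gaussian ones, are not covered. Finally, our estimator depends on $\beta$, $c_0$ and $M$, and it searches over very large finite sets, so it is not meant for computation. We do not know whether the log-concave maximum likelihood estimator attains the same rates in model \eqref{model}.

\appendix
\section{Appendix}

\subsection{Main Proofs}

\pf{Proof of Proposition~\ref{Inv}.}
By definition $|P_n(\omega)|\le(2/c_0)(1+\|\omega\|)^\beta$. We also have
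\[
|P_n(\omega)Q^*(\omega)-1|\le(2/c_0)(1+\|\omega\|)^\beta|\check Q_n(\omega)-Q^*(\omega)| .
\]
This is clear if $P_n(\omega)\ne0$. If $P_n(\omega)=0$, then (N1) shows that the right side is at least $1$. By the theorems of Fubini and Parseval,
\[
E[\psi_T(Y)\mid\check Q_n]-\int Tf^0=\operatorname{Re}\frac1{(2\pi)^d}\int\overline{T^*}\,(f^0)^*\,(P_nQ^*-1).
\]
The Cauchy--Schwarz inequality gives the first bound, with
$\zeta_n^2=(2/c_0)^2\int|\check Q_n-Q^*|^2|(f^0)^*|^2$.
Since $\int(f^0)^2\le M$, condition (P) yields $E\zeta_n^2\le C/n$. For the second bound, note that $g^0\le M$, and that $\|\psi_T\|_2\le C\|T\|_{(\beta)}$ by Plancherel's theorem.\qed

\pf{Proof of Proposition~\ref{Oracle}.}
Write $w^0=W_h\star f^0$ and work conditionally on $\check Q_n$. There are at most $e^{2N}$ functions $t$. Each satisfies $\|t\|_2^2\le2V$ and, as $W_h$ is even, $\int(W_h\star t)f^0=\int tw^0$. By Proposition~\ref{Inv}, \eqref{Wnorm} and Chebyshev's inequality, each block average is within
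\[
\Delta=Ch^{-\beta}\sqrt V\big(\sqrt{N/n}+\zeta_n\big)
\]
of $\int tw^0$ with probability at least $3/4$. By Hoeffding's inequality, the median fails to be so with probability at most $e^{-m/8}\le e^{-4N}$. Hence $\max_t|\widehat\mu(t)-\int tw^0|\le\Delta$ outside an event of probability at most $e^{-2N}\le n^{-2}$.

When this bound holds, take any $w\in\cN$ and put $t_0=\operatorname{sign}(\widehat w_h-w)$. By \eqref{fit},
\[
\|\widehat w_h-w\|_1=\int t_0(\widehat w_h-w)\le2\max_t\Big|\int tw-\widehat\mu(t)\Big|\le2\|w-w^0\|_1+2\Delta .
\]
The triangle inequality completes the proof.\qed

\bigskip
To prove the entropy bound we cut a log-concave density into levels. Fix a nondecreasing $C^\infty$ function $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and put
\[
\Psi(t)=e^{t-1}\big(\chi(t)-\chi(t-1)\big),\qquad\Psi(-\infty)=0 .
\]
Then $\Psi$ is smooth and vanishes outside $(0,2)$. For $R\ge1$, let $\cU_R$ be the class of functions $u=\Psi\circ v$, where $v:\RR^d\to[-\infty,R]$ is concave and $\{v>0\}\subset B_R$. We write $C(R)$ for quantities bounded by $CR^C$. The class $\cU_R$ is treated in Lemmas~\ref{Smooth} and~\ref{Level}.

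\pf{Proof of Proposition~\ref{Entropy}.}
Let $f\in\cF$ and $\phi=\log(f/M)$, so that $\phi(x)\le-\|x\|$. Wherever $\phi$ is finite, $\sum_{k\ge0}\{\chi(\phi+k+1)-\chi(\phi+k)\}=1$. Hence
\[
f=M\sum_{k\ge0}e^{-k}u_k,\qquad u_k=\Psi(\phi+k+1)\in\cU_{k+1}.
\]
Lemma~\ref{Smooth} gives $\|W_h\star u_k\|_1\le C(k+1)h$, where $C(k+1)$ stands for $C(R)$ at $R=k+1$. Summing over $k$ proves the last assertion.

Put $s_k=se^{-k/2}$. If $s_k\ge h$, let $\cN_k$ be the set given by Lemma~\ref{Level} for $R=k+1$, $h$ and $s_k$. If $s_k<h$, let $\cN_k=\{0\}$, and note that then $h\le h^2/s_k$. In both cases $W_h\star u_k$ is within $C(k+1)h^2/s_k$ of $\cN_k$. Define
\[
\cN(h,s)=\Big\{M\sum_{k\ge0}e^{-k}w_k:\ w_k\in\cN_k\Big\},
\]
which is finite because $s_k\ge h$ only for $k\le2\log(s/h)$.

The approximation error is at most $M(h^2/s)\sum_kC(k+1)e^{-k/2}$, which proves (i). Each element vanishes outside a set of measure at most $\sum_kC(k+1)\min(1,s_k)$. Since $\min(1,s_k)\le\min(s_k,s_k^\theta)\le e^{-k\theta/2}V(s)$, this proves (ii). Next, $\nu(h,s_k)\le e^{-kd/4}\nu(h,s)$, which proves (iii) for $d\ge2$. For $d=1$ we must add
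\[
\sum_{k\le2\log(s/h)}C\log\big(e(k+1)/h\big)\le C(s/h)^{1/2}\log(e/h),
\]
and (iii) follows in this case too.\qed

\pf{Proof of Theorem~\ref{Rates}.}
Since the loss is at most $2$, we may assume that $n$ is large. Sums over $h$ run over $\cH$, and we write $s=s(h)$ and $\nu=\nu(h,s)$. By the definition of $\widehat f_n$ and the last assertion of Proposition~\ref{Entropy},
\begin{equation}\label{decomp}
\|\widehat f_n-f^0\|_1\le2\sum_{h\ge h_1}\|\widehat w_h-W_h\star f^0\|_1+Ch_1+1/n .
\end{equation}

We first bound $N$. If $h>h_0$, then $s\ge(h/h_0)^2$, so $\nu\ge h_0^{-d}$. If also $d=1$, then $(s/h)^{1/2}\log(e/h)\le Cs^{1/2}/h=C\nu$. If $h_1\le h\le h_0$ and $d\ge2$, then $\nu\ge h^{-(d-1)/2}\ge h_0^{-1/2}$. In all these cases $N\le C\nu$, and we put $\rho_h=0$. In the remaining case, $d=1$ and $h_1\le h\le h_0$, we have $\nu=s/h\ge1$ and $N\le C\nu(1+\rho_h^2)$ with
\[
\rho_h=(h/s)^{1/4}\sqrt{\log n}.
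\]
By \eqref{balance}, $\nu/n=h^{2\beta}(h^2/s)^2/V(s)\le h_0$ for all $h\ge h_1$. Thus $N\le Cnh_0\log n$, and $m\le n$ for large $n$.

Propositions~\ref{Oracle} and~\ref{Entropy}, together with \eqref{balance} and $\nu\ge1$, show that every estimator \eqref{fit} which we use satisfies
\begin{equation}\label{band}
\|\widehat w_h-W_h\star f^0\|_1\le C\big(1+\rho_h+\sqrt n\,\zeta_n\big)\,h^2/s ,
\end{equation}
outside an event of probability at most $Cn^{-2}\log n$. This event contributes at most $C/n$ to the risk. Recall also that $E\sqrt n\,\zeta_n\le C$.

Because $\lambda'>2$, we have $\sum_{h>h_0}h^2/s\le Ch_0^2$. For $h_1\le h\le h_0$,
\[
h^2/s=h_0^2(h/h_0)^{2-\lambda}=h_1(h/h_1)^{2-\lambda},\qquad 2-\lambda=\frac{2(3-2\beta)}{d+7}.
\]
Therefore $h_1+\sum_{h\ge h_1}h^2/s$ is at most $Ch_0^2$ if $\beta<3/2$, at most $Ch_0^2\log n$ if $\beta=3/2$, and at most $Ch_1$ if $\beta>3/2$. With \eqref{decomp} and \eqref{band}, this proves the theorem for $d\ge2$.

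\medskip
Now let $d=1$ and $\beta\le3/2$. It remains to bound $\sum_{h_1\le h\le h_0}\rho_hh^2/s$. If $\beta=3/2$, then $h^2/s=h_0^2$ and $s/h=h/h_1$, so the sum is at most $Ch_0^2\sqrt{\log n}$. If $\beta<3/2$, we use that the summand is proportional to a power of $h$, and so is largest at $h_0$ or at $h_1$. The sum is then at most $C(\log n)^{3/2}\max(h_0^{9/4},h_1)=o(h_0^2)$.

\medskip
Finally, let $d=1$ and $\beta>3/2$, so that $\lambda>2$, and write $\delta=h_1$. The scales $h>h_0$ contribute at most $Ch_0^2\le C\delta$, as above. Consider $h_1\le h\le h_0$ and the estimator \eqref{fit1}. Condition on $\check Q_n$ and on the first half of the sample. Proposition~\ref{Inv}, \eqref{Wnorm}, \eqref{balance} and $|E_h|\le24s$ then give
\[
E\int_{E_h}|\widehat D_h-W_h\star f^0|\le Cs\,h^{-\beta-1/2}n^{-1/2}=Ch^2/s .
\]
These terms sum to at most $C\delta$.

To bound the error outside $E_h$, let $F$ be the distribution function of $f^0$, and let $\Lambda$ be as in Lemma~\ref{Ends}. The scales with $s<\Lambda$ have $h<\Lambda$, so by Proposition~\ref{Entropy} they contribute at most $\sum_{h<\Lambda}Ch\le C\Lambda$. Suppose then that $s\ge\Lambda$. The complement of $E_h$ is covered by the intervals
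\[
J_-=(-\infty,\widehat a-6s),\qquad J_0=(\widehat a+6s,\widehat b-6s),\qquad J_+=(\widehat b+6s,\infty),
\]
where $J_0$ may be empty. For an interval $J$, let $J'=J+[-2s,2s]$. Since $W_h$ is even, has integral zero and is supported in $[-2h,2h]$,
\begin{equation}\label{tv}
\int_J|W_h\star f^0|\le C\min\big\{h\,{\rm TV}(f^0;J'),\ h^2\,{\rm TV}((f^0)';J')\big\},
\end{equation}
where TV denotes total variation, and the second bound applies when $f^0$ is absolutely continuous on $J'$. We shall use that, for a log-concave density, $f^0/(1-F)$ is nondecreasing and $f^0/F$ is nonincreasing \citep{BB05}.

If $x\in J_-'$, then $F(x+s)\le F(\widehat a-\Lambda)\le4\delta\le1/2$. Monotonicity of $f^0/(1-F)$ gives $f^0\ge f^0(x)/2$ on $[x,x+s]$, so $f^0(x)\le8\delta/s$. As $f^0$ is unimodal, \eqref{tv} bounds the integral over $J_-$ by $C\delta h/s$. The same bound holds for $J_+$.

If $J_0$ is not empty, then $\delta\le F\le1-\delta$ on $J_0'$, so this interval lies in the interior of the support. Let $\phi'$ be the right derivative of $\log f^0$. Integrating $f^0(y)\le f^0(x)e^{\phi'(x)(y-x)}$ over $y<x$ shows that $\phi'\le f^0/F$. Hence, for $x\in J_0'$,
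\[
\phi'(x)\le\frac{f^0(x)}{F(x)}\le\frac1s\log\frac{F(\widehat a+2s)}{F(\widehat a+s)}\le\frac1s\log\Big(1+\frac{Ms}{\delta}\Big)=:\tau ,
\]
where we used $F(\widehat a+s)\ge F(\widehat a+\Lambda)\ge\delta$. By symmetry, $\phi'\ge-\tau$ on $J_0'$. Since $(f^0)'=f^0\phi'$ with $\phi'$ monotone, ${\rm TV}((f^0)';J_0')\le4M\tau$. The integral over $J_0$ is thus at most $Ch^2\tau$.

Writing $h=r\delta$, so that $s=r^\lambda\delta$, we have shown that
\[
\int_{E_h^c}|W_h\star f^0|\le C\delta\big\{r^{1-\lambda}+r^{2-\lambda}\log(1+Mr^\lambda)\big\}.
\]
Here $r\ge1$ runs through a geometric sequence and $\lambda>2$, so these terms sum to at most $C\delta$. As $E\Lambda\le C\delta$, the risk is at most $C\delta$.\qed

\pf{Proof of Theorem~\ref{Lower}.}
Let $\cS$ be a set of $L\ge1$ elements of $\cH$, each at most $1/4$, and choose $\eta_s\in(0,1/50]$ for each $s\in\cS$. Consider the density
\[
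f_*(x)=c_*\Big(1-\frac1L\sum_{s\in\cS}\|x\|^{1/s}\Big)1_{B_1}(x),
\]
whose normalizing constant satisfies $c_*\ge1/|B_1|$. It is concave on $B_1$. The shells $A_s=\{1-2s<\|x\|<1-s\}$ are disjoint, and $\|x\|^{1/s}\ge1/16$ on $A_s$. With $\bar x=x/\|x\|$, the Hessian of $\|x\|^a$ is $a\|x\|^{a-2}(I+(a-2)\bar x\bar x^\top)$. Hence
\begin{equation}\label{hess}
-z^\top\nabla^2f_*(x)z\ge\frac cL\Big(\frac{\|z\|^2}s+\frac{\langle z,\bar x\rangle^2}{s^2}\Big),\qquad x\in A_s,\ z\in\RR^d .
\end{equation}

Fix a $C^\infty$ function $\sigma$ supported in $[-1,1]$ with $\sigma(0)=1$, and let $\gamma>0$ be a small constant. For $s\in\cS$, $\eta=\eta_s$, a radius $r\in[1-2s+3\eta s,1-s-3\eta s]$ and a unit vector $u$, put
\[
b(x)=\frac{\gamma\eta^2}L\,\sigma^{(p)}\Big(\frac{\langle x,u\rangle-r}{\eta s}\Big)\,\sigma\Big(\frac{\|x-\langle x,u\rangle u\|^2}{\eta^2s}\Big).
\]
On the support of $b$ we have $\big|\|x\|-r\big|\le2\eta s$ and $\|\bar x-u\|\le3\eta\sqrt s$. Take radii which are $5\eta s$-separated and directions which are $7\eta\sqrt s$-separated. This gives at least $c\eta^{-d}s^{-(d-1)/2}$ functions $b$ with disjoint supports in $A_s$. Each has $\int b=0$ and $\|b\|_1\ge c\gamma L^{-1}\eta^{d+2}s^{(d+1)/2}$. Listing these functions, for all $s\in\cS$, as $b_1,\ldots,b_J$, we obtain
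\begin{equation}\label{sep}
\sum_{j=1}^J\|b_j\|_1\ge\frac{c\gamma}L\sum_{s\in\cS}\eta_s^2s .
\end{equation}

On the support of $b$ we have $\langle z,u\rangle^2\le2\langle z,\bar x\rangle^2+s\|z\|^2$, and so
\[
|z^\top\nabla^2b(x)z|\le\frac{C\gamma}L\Big(\frac{\|z\|^2}s+\frac{\langle z,u\rangle^2}{s^2}\Big)\le\frac{C\gamma}L\Big(\frac{\|z\|^2}s+\frac{\langle z,\bar x\rangle^2}{s^2}\Big).
\]
By \eqref{hess}, if $\gamma$ is small, all the functions $f_\epsilon=f_*+\sum_j\epsilon_jb_j$, $\epsilon\in\{0,1\}^J$, are concave on $B_1$. They vanish on its boundary and integrate to one, so they are log-concave densities. Comparison with a cone over $B_1$ gives $f_\epsilon\le(d+1)/|B_1|$, whence $f_\epsilon\in\cF$.

Next we bound $\int(q\star b)^2/g_\epsilon$, where $g_\epsilon=q\star f_\epsilon$. Put $h=\eta s$. Then $b=h^p\partial_u^p\tilde b$, where $\tilde b$ is defined like $b$ with $\sigma$ in place of $\sigma^{(p)}$. Treating $\|\omega\|\ge1/h$ and $\|\omega\|<1/h$ separately, and using $p\ge\beta$, we get
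\[
(1+\|\omega\|)^{-\beta}|b^*(\omega)|\le h^\beta\big(|b^*(\omega)|+|\tilde b^*(\omega)|\big).
\]
By (N2), therefore, $\|q\star b\|_2^2\le Ch^{2\beta}(\|b\|_2^2+\|\tilde b\|_2^2)$, and $g_\epsilon\ge c$ on $B_{r_0+2}$. For $y\notin B_{r_0+2}$, the bound on $\nabla\log q$ gives $cq(y)\le q(y-x)\le Cq(y)$ for all $x\in B_1$. Thus $g_\epsilon(y)\ge cq(y)$, and integration by parts gives $|q\star b(y)|\le Ch^p\|\tilde b\|_1q(y)$. As $\|\tilde b\|_1\le C\|\tilde b\|_2$, it follows that
\[
\int\frac{(q\star b)^2}{g_\epsilon}\le Ch^{2\beta}\big(\|b\|_2^2+\|\tilde b\|_2^2\big)\le\frac{C\gamma^2}{L^2}\,\eta^{d+4+2\beta}s^{(d+1+4\beta)/2}.
\]

Suppose that
\begin{equation}\label{cond}
n\,\eta_s^{d+4+2\beta}s^{(d+1+4\beta)/2}\le L^2\quad\text{for all }s\in\cS .
\end{equation}
The Kullback--Leibler divergence is at most the $\chi^2$ divergence. So for small $\gamma$, Pinsker's inequality shows that changing one coordinate of $\epsilon$ changes the law of the sample by at most $1/2$ in total variation. We now apply Assouad's argument. For two hypotheses which differ only in $\epsilon_j$, the $L_1$ losses of any estimator on the support of $b_j$ sum to at least $\|b_j\|_1$. The corresponding risks thus sum to at least $\|b_j\|_1/2$. Averaging over $\epsilon$, summing over $j$ and using \eqref{sep}, we find
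\[
R_n\ge\frac14\sum_j\|b_j\|_1\ge\frac cL\sum_{s\in\cS}\eta_s^2s .
\]

It remains to make three choices which satisfy \eqref{cond}.
\begin{itemize}
\item With $\cS=\{1/4\}$ and $\eta_{1/4}=h_0/50$, we get $R_n\ge ch_0^2$.
\item With $\cS=\{s\}$, where $h_1/8<s\le h_1/4$, and $\eta_s=1/50$, we get $R_n\ge ch_1$.
\item If $\beta=3/2$, take $\cS=\cH\cap[n^{-1/(d+7)},1/4]$, so that $L\asymp\log n$, and define $\eta_s$ by $\eta_s^2s=(L^2/n)^{2/(d+7)}$. Then $\eta_s\le1/50$ for large $n$, and we get $R_n\ge c(L^2/n)^{2/(d+7)}$.\qed
\end{itemize}

\subsection{Auxiliary Results}

We use four classical facts about nonempty compact convex subsets of $\RR^k$. The constants depend only on $k$. For (G1) and (G4), see \citet{Sch14}.
\begin{itemize}
\item[(G1)] If $K\subset B_R$, then $|\{x:\dist(x,\partial K)\le r\}|\le C(R+r)^{k-1}r$ for all $r>0$. This follows from the monotonicity of surface area.
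\item[(G2)] For $k\ge2$ and $0<r\le R$, the convex subsets of $B_R$ have an $r$-net in the Hausdorff distance of log-cardinality at most $C(R/r)^{(k-1)/2}$ \citep{Bro76}. For $k=1$, the obvious bound is $C\log(eR/r)$.
\item[(G3)] If $K\subset B_R$ and $0<r\le R$, there is an intersection $P$ of at most $C(R/r)^{(k-1)/2}$ half-spaces with $K\subset P\subset K+B_r$ \citep{Dud74}.
\item[(G4)] If $K$ has interior points, then some affine image of $K$ contains $B_{1/k}$ and is contained in $B_1$ (John's theorem).
\end{itemize}

\begin{lemma}\label{Piece}
Let $A\subset\RR^d$ be bounded and convex with $|A|>0$, and let $0<\eta\le1$. The functions $\Psi\circ v$, with $v$ concave, have a net in $L_1(A)$ of radius $C\eta|A|$ and log-cardinality at most $C\eta^{-d/2}$.
\end{lemma}

\noindent\textbf{Proof.}\ The statement is affinely invariant, so by (G4) we may assume that $A\subset B_1$ and $|A|\ge c$. Let $\bar v=\min(\max(v,0),2)$, so that $\Psi\circ v=\Psi\circ\bar v$. The set $H_v=\{(x,t):x\in A,\ 0<t<\min(v(x),2)\}$ is convex and lies in a fixed ball of $\RR^{d+1}$. Moreover, $\|\bar v_1-\bar v_2\|_{L_1(A)}=|H_{v_1}\triangle H_{v_2}|$.

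By (G2), the nonempty sets $H_v$ fall into at most $\exp(C\eta^{-d/2})$ groups of Hausdorff diameter at most $2\eta$. By (G1), two sets in the same group satisfy $|H_{v_1}\triangle H_{v_2}|\le C\eta$. Since $\Psi$ is Lipschitz, it suffices to take one function from each group, together with zero.\qed

\begin{lemma}\label{Smooth}
Let $u=\Psi\circ v\in\cU_R$ be nonzero in $L_1$, let $K$ be the closure of $\{v>0\}$, and put $D(x)=\dist(x,\partial K)$. If $h\in\cH$ and $h\le s<1$, then
\[
\int_{\{D>5s\}}|W_h\star u|\le C(R)\,h^2/s .
\]
Moreover, $\|W_h\star u\|_1\le C(R)h$ for all $h\in\cH$.
\end{lemma}

\noindent\textbf{Proof.}\ Write $K_r=\{x\in K:D(x)>r\}$. As $u$ vanishes outside $K$ and $W_h$ is supported in $B_{2s}$, only $K_{5s}$ contributes to the integral. In the interior of $K$ we have $0<v\le R$, so concavity gives $\|\nabla v\|\le R/D$ almost everywhere. We may assume that $v$ is smooth on a neighborhood of the closure of $K_s$, with $\|\nabla v\|\le2R/D$ on $K_s$. Indeed, $v\star\kappa_\varepsilon$ is concave and has these properties for $\varepsilon<s/2$, and it converges to $v$ uniformly on $K_s$.

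For $h\le1/2$, the function $W_h$ has vanishing moments of orders zero and one. Taylor's formula with integral remainder and Fubini's theorem give
\[
\int_{K_{5s}}|W_h\star u|\le Ch^2\int_{K_{3s}}\|\nabla^2u\|\le Ch^2\int_{K_{3s}}\big(\|\nabla v\|^2-\Delta v\big),
\]
where $\Delta v$ is the Laplacian, and we used that $\nabla^2v$ is negative semidefinite. Splitting $K_s$ according to the dyadic value of $D$ and using (G1),
\[
\int_{K_s}\|\nabla v\|^2\le4R^2\int_{K_s}D^{-2}\le C(R)/s .
\]
Now let $\vartheta=1_K\min\{1,(D-s)_+/s\}$. This function is Lipschitz with constant $1/s$, equals one on $K_{2s}$ and vanishes outside $K_s$. Since $-\Delta v\ge0$,
\[
\int_{K_{3s}}(-\Delta v)\le\int\vartheta\,(-\Delta v)=\int\langle\nabla\vartheta,\nabla v\rangle\le\frac{2R}{s^2}\,|\{D\le2s\}|\le C(R)/s .
\]
This proves the first bound. For $h\le1/2$, the second follows by taking $s=h$, because $W_h\star u$ is bounded by a constant and $|\{D\le5h\}|\le C(R)h$. For $h=1$ it follows from $\|u\|_1\le C|B_R|$.\qed

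\begin{lemma}\label{Level}
Let $R\ge1$, $h\in\cH$ and $s\ge h$. The class $\{W_h\star u:u\in\cU_R\}$ has an $L_1$-net of radius $C(R)h^2/s$, each element of which vanishes outside a set of measure at most $C(R)\min(1,s)$. Its log-cardinality is at most
\[
C(R)\,\nu(h,s)+C\,1_{\{d=1\}}\log(eR/h).
\]
\end{lemma}

\noindent\textbf{Proof.}\ If $s\ge1$, apply Lemma~\ref{Piece} with $A=B_R$ and $\eta=h^2/s$, extend the elements of the net by zero, and convolve them with $W_h$. The resulting functions are supported in $B_{R+2}$, and $\eta^{-d/2}=\nu(h,s)$.

Now let $s<1$. We include zero in the net, and consider $u$, $K$ and $D$ as in Lemma~\ref{Smooth}. Apply (G3) to each element of the net in (G2), both with $r=s$. This gives a finite family of polytopes, not depending on $u$, one of which is within Hausdorff distance $2s$ of $K$. Write it as
\[
P=\bigcap_{i\le I}\{x:\langle x,e_i\rangle\le a_i\},\qquad\|e_i\|=1,\quad I\le C(R/s)^{(d-1)/2}.
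\]
For $r>0$, define the shell
\[
S(r)=\{x\in P+B_r:\ \langle x,e_i\rangle>a_i-r\text{ for some }i\}.
\]
Its points lie within distance $r$ of $\partial P$, so $|S(10s)|\le C(R)s$ by (G1). Clearly $S(8s)+B_{2s}\subset S(10s)$.

We claim that $\{D\le5s\}\subset S(8s)$. If $D(x)\le5s$, then $x\in P+B_{7s}$. If in addition $x\notin S(8s)$, then $x+B_{8s}\subset P\subset K+B_{2s}$. Comparing support functions gives $x+B_{6s}\subset K$, which contradicts $D(x)\le5s$.

The shell $S(10s)$ is the disjoint union of the $I$ convex sets
\[
A_i=\{x\in P+B_{10s}:\ \langle x,e_i\rangle>a_i-10s,\ \ \langle x,e_l\rangle\le a_l-10s\text{ for }l<i\}.
\]
Apply Lemma~\ref{Piece} with $\eta=(h/s)^2$ to each $A_i$ of positive measure, and combine the nets. We obtain a set of functions, depending only on $P$, of log-cardinality at most
\[
C\,I\,(s/h)^d\le C(R)\,s^{(d+1)/2}h^{-d}=C(R)\,\nu(h,s).
\]
It contains a function $u'$ with $\|u1_{S(10s)}-u'\|_1\le C\eta|S(10s)|\le C(R)h^2/s$.

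Put $w=1_{S(8s)}\,(W_h\star u')$. On $S(8s)$ we have $W_h\star u=W_h\star(u1_{S(10s)})$. By the claim and Lemma~\ref{Smooth},
\[
\|W_h\star u-w\|_1\le\int_{\{D>5s\}}|W_h\star u|+2\|u1_{S(10s)}-u'\|_1\le C(R)h^2/s .
\]
It remains to count the polytopes. For $d\ge2$ their log-cardinality is at most $C(R)s^{-(d-1)/2}$, which is at most $C(R)\nu(h,s)$ because $s\ge h$. For $d=1$ it is at most $C\log(eR/h)$.\qed

\begin{lemma}\label{Ends}
Let $d=1$, $\beta>3/2$ and $\delta=n^{-1/(2\beta+1)}$, and assume (N1) and (P). For large $n$ there are estimators $\widehat a$ and $\widehat b$, based on $\check Q_n$ and $Y_1,\ldots,Y_{\lfloor n/2\rfloor}$, with the following property. For each $f^0\in\cF$, with distribution function $F$, there is a random variable $\Lambda>0$ such that $E\Lambda\le C\delta$ and
\[
F(\widehat a-\Lambda)\le4\delta,\quad F(\widehat a+\Lambda)\ge\delta,\quad
1-F(\widehat b+\Lambda)\le4\delta,\quad 1-F(\widehat b-\Lambda)\ge\delta .
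\]
\end{lemma}

\noindent\textbf{Proof.}\ We construct $\widehat a$ from fewer than $n/4$ observations, by the standard device of a noisy binary search. The estimator $\widehat b$ is obtained by reflection, and we take the larger of the two values of $\Lambda$.

Let $L=\log(M/\delta)$, so that $F(-L)\le\delta$ and $F(L)\ge1-\delta$. Put $\ell_i=2L(3/4)^i$, and let $I=O(\log n)$ be the first index with $\ell_I\le\delta$. We construct nested intervals $[l_i,r_i]$ of length $\ell_i$, starting from $[-L,L]$. At step $i<I$, let $x_i$ be the midpoint, and put $h=\min(1,\ell_i/4)$ and $T_i=\kappa_h\star1_{[-L-1,x_i]}$. Then
\begin{equation}\label{sandwich}
F(x_i-\ell_i/4)-\delta\le\int T_if^0\le F(x_i+\ell_i/4).
\end{equation}
Estimate $\int T_if^0$ by the average of $\psi_{T_i}$ over $n_i=\lfloor n/(8(I-i)^2)\rfloor$ unused observations; note that $\sum_in_i<n/4$. If the estimate is at least $2\delta$, the next interval is $[l_i,x_i+\ell_i/4]$. Otherwise it is $[x_i-\ell_i/4,r_i]$. Finally, put $\widehat a=l_I$.

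Call a step wrong if its estimation error exceeds $\delta$. Let $j$ be the first wrong step, with $j=I$ if there is none. By \eqref{sandwich} and induction, $F(l_j)\le4\delta$ and $F(r_j)\ge\delta$. Since $\widehat a\in[l_j,r_j]$, the two inequalities for $\widehat a$ hold with $\Lambda=\ell_j$.

To bound $E\ell_j$, note that $|T_i^*(\omega)|\le|\kappa^*(h\omega)|\min(2L+1,2/|\omega|)$. Hence $\|T_i\|_{(\beta)}^2\le C(L+\ell_i^{1-2\beta})$, whatever the value of $x_i$. Apply Proposition~\ref{Inv} conditionally on $\check Q_n$ and on the earlier steps. The mean squared error at step $i$ is then seen to be at most $C(L+\ell_i^{1-2\beta})/n_i$. By Chebyshev's inequality and $n\delta^2=\delta^{1-2\beta}$,
\[
E\ell_j\le\delta+C\sum_{i<I}(I-i)^2\Big\{\ell_iL\delta^{2\beta-1}+\delta\,(\delta/\ell_i)^{2\beta-2}\Big\}.
\]
The first terms in braces contribute $O(\delta^{2\beta-1}\log^4n)=o(\delta)$. The second contribute at most $C\delta$, because $\ell_i\ge\delta(4/3)^{I-i-1}$.\qed

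\end{document}
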